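\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\kr}{k_{\mathrm r}}
\newcommand{\ke}{k_{\mathrm e}}

\title{Which Runge--Kutta Discretizations Achieve Acceleration?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Runge--Kutta integrators turn Nesterov's differential equation into an accelerated method for convex functions with Lipschitz gradient. The result covers explicit, implicit, partitioned and additive methods with any number of stages and a uniform step $h=O(L^{-1/2})$. An integrator improves on the $O(N^{-1})$ rate of gradient descent if and only if two conditions hold: its weights are nonnegative once nodes that differ by an integer are merged, and an explicit index $\delta$ is nonnegative. The index is the numerical damping of the integrator minus a discrepancy of its quadrature rule. If all weights are nonnegative and $\delta>0$, a constant step gives the optimal bound $O(L\|x_0-x^*\|^2/N^2)$, with no assumption on higher derivatives. If either of the two conditions fails, the best rate is exactly $\Theta(N^{-1})$. In particular, no integrator of order two or more, and no symplectic integrator, accelerates on this class of functions, while some explicit two-stage methods of order one are optimal.
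\end{abstract}

\section{Introduction}
We consider first-order methods for the problem
\begin{equation}
\min_{x\in\R^d}\ f(x),
\end{equation}
where $f$ is convex and its gradient is $L$-Lipschitz. After $N$ iterations, gradient descent with a constant step has error $O(N^{-1})$. Nesterov's method \cite{nesterov} has error $O(N^{-2})$, which is optimal \cite{ny}. Su, Boyd and Cand\`es \cite{su} identified its continuous limit as the case $r=3$ of the ordinary differential equation (ODE)
\begin{equation}\label{eq:ode}
\ddot x+\frac rt\,\dot x+\nabla f(x)=0,\qquad r\ge3,
\end{equation}
along whose solutions the error is $O(t^{-2})$. This suggests that accelerated methods could be produced by handing \eqref{eq:ode} to a numerical integrator. Naive discretizations can be unstable \cite{wwj}, so one has to ask which integrators keep the rate.

Two answers have been influential. Zhang, Mokhtari, Sra and Jadbabaie \cite{zmsj} proposed \emph{order}. They proved that an explicit Runge--Kutta method of order $s$ attains $O(N^{-2s/(s+1)})$ if the derivatives of $f$ up to order $s+2$ are bounded. Betancourt, Jordan and Wilson \cite{bjw} proposed \emph{symplecticity}, an idea developed further in \cite{fjv}. Neither approach recovers Nesterov's guarantee under Nesterov's hypothesis. Indeed, \cite{zmsj} ends by naming the extra derivatives, and the loose dependence on $L$ and $\|x_0-x^*\|$, as the gaps that remain.

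We give a necessary and sufficient condition for acceleration that can be read off the coefficients of the integrator. It shows that, when only the gradient is Lipschitz, high order and symplecticity each rule acceleration out.

\subsection{Summary of results}
To an integrator with weights $b_i$ and nodes $c_i$ we attach an index $\delta$. For an ordinary Runge--Kutta method it is
\[
\delta=2\sum_i b_ic_i-1-\operatorname*{ess\,sup}_{s}\sum_i b_i\Bigl(\{c_i-s\}-\frac12\Bigr),
\]
where $\{\cdot\}$ is the fractional part. A \emph{folded weight} is the total weight of the nodes in one residue class modulo $1$. We prove the following.
\begin{itemize}
\item If all $b_i\ge0$ and $\delta>0$, a constant step of order $L^{-1/2}$ gives $f(x_N)-f(x^*)=O(L\|x_0-x^*\|^2/N^2)$.
\item Some step $h=O(L^{-1/2})$, possibly depending on $N$, gives a worst-case rate $o(N^{-1})$ if and only if $\delta\ge0$ and all folded weights are nonnegative. Otherwise the best rate is $\Theta(N^{-1})$.
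\item Every integrator of order at least two and every symplectic integrator has $\delta<0$. With a fixed step, however small, its worst-case error grows exponentially in $N$.
\item An integrator with nonnegative weights and $\delta<0$ is repaired by evaluating the gradient ahead along the velocity. The threshold is exactly $-\delta$ steps, which is $1/3$ for the classical fourth-order method.
\end{itemize}

\subsection{Additional related work}
The closest result is the ``half-step wall'' of Pasechnyuk-Vilensky and Tak\'a\v c \cite{pt}. They study asymptotic rates, on strongly convex functions, of stationary methods that make one gradient query per step. For momentum with extrapolation $\tau$ they show that, in the limit of large condition number, acceleration requires $\tau\ge1/2$ and is attained for $\tau>1/2$. In the convex case, Shi et al.\ \cite{shi} had shown that a gradient correction larger than $1/2$ suffices. For this one-stage family our index is $\tau-1/2$. With several stages the threshold depends on the whole quadrature rule, and negative weights create a second obstruction that has no one-stage analogue. Our bounds also concern vanishing friction and hold at every finite horizon.

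Non-convergence and non-acceleration of the heavy-ball method were proved in \cite{lrp,gtd}. Ma and Zhang \cite{mz} obtained the lower bound $\Omega(N^{-(1+\sqrt5)/2}/\log N)$ for that method on smooth convex functions under arbitrary predetermined schedules. Orvieto \cite{orvieto} shows that it does accelerate on strongly convex functions when higher derivatives are bounded. Our hard functions borrow two ideas from this literature: the polygonal geometry of \cite{gtd}, and the transfer of motion to fresh coordinates used in \cite{mz}.

Sanz-Serna and Zygalakis \cite{sz} observed that typical discretizations do not inherit the Lyapunov function of the ODE, and \cite{dsz} interprets Nesterov's method as an additive Runge--Kutta method. The extragradient integrator is used in \cite{fw,wang} to obtain accelerated methods from Hamiltonian flows. Differential equations that evaluate the gradient ahead of the current position appear in \cite{mj,alp}.

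\section{Problem setup and background}
Our only hypothesis on the objective is the standard one.
\begin{assumption}\label{as}
The function $f:\R^d\to\R$ is convex, has a minimizer $x^*$, and has an $L$-Lipschitz gradient.
\end{assumption}

\subsection{Runge--Kutta integrators}
Let $h$ be the step size, $t_k=t_0+kh$, and $\eps_k=rh/t_k$. We write $v_k$ for $h$ times the numerical velocity. The following form contains the usual one-step integrators \cite{hlw}.

\begin{definition}\label{def:scheme}
An $S$-stage \emph{scheme} is a recursion
\begin{equation}\label{eq:scheme}
\begin{aligned}
X_{k,i}&=x_k+c_i(\eps_k)v_k-\textstyle\sum_jp_{ij}(\eps_k)g_{k,j},\qquad g_{k,i}=h^2\nabla f(X_{k,i}),\quad 1\le i\le S,\\
x_{k+1}&=x_k+\sigma(\eps_k)v_k-\textstyle\sum_jq_j(\eps_k)g_{k,j},\\
v_{k+1}&=\alpha(\eps_k)v_k-\textstyle\sum_jb_j(\eps_k)g_{k,j},
\end{aligned}
\end{equation}
with real coefficients that behave as follows when $\eps\to0$. We have $\sigma(\eps)=1+O(\eps)$ and $\alpha(\eps)=1-\eps+O(\eps^2)$. The other coefficients are within $O(\eps)$ of constants $c_i,p_{ij},q_j,b_j$, and $\sum_jb_j=1$. We call the $b_i$ the \emph{weights} and the $c_i$ the \emph{nodes}, and put $q=\sum_jq_j$.
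\end{definition}

\begin{example}\label{ex:rk}
Apply a consistent Runge--Kutta method $(A,b,c)$, explicit or implicit, to the first-order form of \eqref{eq:ode}. The stage velocities solve $V=\mathbf 1v-A(\mathsf EV+g)$, where $\mathsf E=\operatorname{diag}(\eps/(1+c_i\eps/r))$. Moreover $X=\mathbf 1x+AV$, $x_+=x+b^\top V$ and $v_+=v-b^\top(\mathsf EV+g)$. Eliminating $V$ gives a scheme with the same weights and nodes and with $q=b^\top c$. The same elimination applies to partitioned and additive Runge--Kutta methods and to splitting methods.
\end{example}

\begin{example}\label{ex:mom}
The recursion $x_{k+1}=x_k+(1-\eps_k)v_k-h^2\nabla f(x_k+\tau(1-\eps_k)v_k)$, with $v_k=x_k-x_{k-1}$, is a scheme with $b_1=q=1$ and $c_1=\tau$. It is the heavy-ball method for $\tau=0$ and Nesterov's method for $\tau=1$.
\end{example}

Put $\ell=Lh^2$. We fix a sufficiently small $\ell_0\in(0,1)$ and a sufficiently large $k_0$, depending on the scheme and on $r$. For $\ell\le\ell_0$ the stage equations are a contraction and have a unique solution. The run starts at rest, $v_0=0$. To avoid the singularity of \eqref{eq:ode} it starts at a time $t_0\in[k_0h,\,k_0\max\{h,L^{-1/2}\}]$, and all our bounds are uniform in this choice. The worst-case error is
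\[
\W_N(\ell)=\sup\frac{f(x_N)-f(x^*)}{L\|x_0-x^*\|^2},
\]
where the supremum is over all dimensions, all $f$ and $x^*$ as in Assumption~\ref{as}, and all runs with $x_0\ne x^*$.

\subsection{The index of an integrator}
\begin{definition}
A \emph{cut} is a real number that is not congruent modulo $1$ to a node. For a cut $s$, let $\psi(s)=\sum_ib_i(\{c_i-s\}-\frac12)$. The \emph{damping}, the \emph{discrepancy} and the \emph{index} of a scheme are
\[
\beta=b^\top c+q-1,\qquad D=\sup_{s\text{ a cut}}\psi(s),\qquad\delta=\beta-D.
\]
The \emph{folded weights} are the sums $\sum_{i:\,c_i\equiv\tau\ (\mathrm{mod}\ 1)}b_i$. A scheme is \emph{admissible} if its folded weights are nonnegative and $\delta\ge0$.
\end{definition}

The damping is what linear stability analysis sees. For $f(x)=x^2/2$ and $\eps=0$, one step of \eqref{eq:scheme} is a linear map with determinant
\begin{equation}\label{eq:det}
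(1-qh^2)(1-b^\top c\,h^2)+h^2+O(h^4)=1-\beta h^2+O(h^4).
\end{equation}
The discrepancy measures how much of this damping a nonquadratic objective can remove. Stage $i$ of step $k$ samples the trajectory at time $k+c_i$, counted in steps. A nearly piecewise affine objective can return one gradient throughout each interval $(s+n,s+n+1)$. In effect it moves every sample to the centre of its interval, which lowers $b^\top c$ by $\psi(s)$.

The function $\psi$ is $1$-periodic and has mean zero. Its slope is $-1$ on each of at most $S$ arcs, whose lengths $l_j$ sum to one. Hence
\begin{equation}\label{eq:D}
D=\int_0^1(D-\psi)\ \ge\ \sum_j\frac{l_j^2}2\ \ge\ \frac1{2S}.
\end{equation}

\section{Main results}
\begin{theorem}[Main result]\label{thm}
For every scheme and every $r\ge3$ there is a constant $C$ such that the following hold for all $N\ge1$.
\begin{enumerate}
\item[(a)] If all $b_i\ge0$ and $\delta>0$, then for every step size with $Lh^2\le\ell_0$,
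\[
f(x_N)-f(x^*)\le\frac{C\|x_0-x^*\|^2}{h^2N^2}.
\]
\item[(b)] If the scheme is admissible, then $\W_N(\ell_0N^{-2/3})\le CN^{-4/3}$.
\item[(c)] If the scheme is not admissible, then
\[
\W_N(\ell)\ge\frac1{C(1+\ell)N}\quad\text{for all }\ell>0,\qquad\text{and}\qquad\W_N(\ell_0/N)\le\frac CN.
\]
If $\delta<0$, then also $\W_N(\ell)\ge C^{-1}(1+\ell N^2)^{-1}\exp(\min\{\ell,1\}N/C)$.
\end{enumerate}
Consequently, for any fixed $\bar\ell>0$, $\inf_{\ell\le\bar\ell}\W_N(\ell)=o(N^{-1})$ if and only if the scheme is admissible.
\end{theorem}

Parts (a) and (c) give the exact exponent, $2$ or $1$, except in two borderline situations: when $\delta=0$, and when a negative weight is offset by positive weights at congruent nodes. For admissible schemes of these kinds the theorem places the exponent between $4/3$ and $2$.

\begin{corollary}[Order and symplecticity barrier]\label{cor:barrier}
Suppose that, with the friction switched off, a scheme has order at least two or is symplectic. Then $\delta\le-1/(2S)$, and all the conclusions of Theorem~\ref{thm}(c) hold.
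\end{corollary}
\begin{proof}
In both cases the determinant in \eqref{eq:det} is $1+O(h^3)$, so $\beta=0$. Now use \eqref{eq:D}.
\end{proof}

The equation integrated in \cite{zmsj} for general smooth convex functions is \eqref{eq:ode} with $r=5$, up to a rescaling of time. Corollary~\ref{cor:barrier} shows that, for every order $s\ge2$, the rate proved there becomes false if the hypothesis on higher derivatives is dropped.

\begin{corollary}[The look-ahead threshold]
Apply a Runge--Kutta method with nonnegative weights and index $\delta$ to $\ddot x+\frac rt\dot x+\nabla f(x+\vartheta h\dot x)=0$. It attains the optimal rate $O(L\|x_0-x^*\|^2/N^2)$ if $\vartheta>-\delta$. If $\vartheta<-\delta$, its best rate with $h=O(L^{-1/2})$ is $\Theta(N^{-1})$.
\end{corollary}
\begin{proof}
In Example~\ref{ex:rk} the gradients are now taken at $X+\vartheta V$. This adds $\vartheta$ to every node and leaves $b$, $q$ and $D$ unchanged. The new index is $\delta+\vartheta$.
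\end{proof}

\subsection{Standard integrators}
The supremum defining $D$ is a right limit of $\psi$ at a node, so the index is a finite computation. Table~\ref{tab} lists some values. Its last rows show that linear stability does not decide the question. The two-stage method with $1/2<\vartheta<3/4$ has positive damping and still fails. The method in the last row fails although its index is large.

\begin{table}[ht]
\centering
\begin{tabular}{lcccl}
\toprule
Integrator&$\beta$&$D$&$\delta$&Best rate\\
\midrule
Explicit Euler&$-1$&$1/2$&$-3/2$&$N^{-1}$\\
Heavy ball, symplectic Euler, Verlet&$0$&$1/2$&$-1/2$&$N^{-1}$\\
Heun, explicit or implicit midpoint&$0$&$1/2$&$-1/2$&$N^{-1}$\\
Classical fourth-order method&$0$&$1/3$&$-1/3$&$N^{-1}$\\
Nesterov, implicit Euler, extragradient&$1$&$1/2$&$1/2$&$N^{-2}$\\
Example~\ref{ex:mom}&$\tau$&$1/2$&$\tau-1/2$&$N^{-2}$ if $\tau>\frac12$; $N^{-1}$ if $\tau<\frac12$\\
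$y_+=y+hF(y+\vartheta hF(y))$&$2\vartheta-1$&$1/2$&$2\vartheta-3/2$&$N^{-2}$ if $\vartheta>\frac34$; $N^{-1}$ if $\vartheta<\frac34$\\
$b=(-1,2)$, $c=(0,3/2)$&$5$&$1$&$4$&$N^{-1}$\\
\bottomrule
\end{tabular}
\caption{Worst-case rates with the best step $h=O(L^{-1/2})$. Here $\dot y=F(y)$ is the autonomous first-order form of \eqref{eq:ode}.}
\label{tab}
\end{table}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}
The proof rests on four propositions. Proposition~\ref{prop:lyap} reduces a convergence rate to two one-step inequalities, and Proposition~\ref{prop:upper} establishes these for suitably corrected energies. Propositions~\ref{prop:index} and~\ref{prop:weight} construct hard functions for the two ways in which admissibility can fail.

Replacing $f$ by $h^2f$ and $t$ by $t/h$, we assume from now on that $h=1$ and that $\nabla f$ is $\ell$-Lipschitz, with $\ell\le\ell_0$ unless stated otherwise. Then $t_k=t_0+k$, $\eps_k=r/t_k$ and $k_0\le t_0\le k_0\ell^{-1/2}$. We take $k_0$ so large that $\frac12\le1-2\eps_k\le\alpha(\eps_k)\le1-\eps_k/2$, and that $\sigma(\eps_k)$ and $\sum_jb_j(\eps_k)$ lie in $[\frac12,2]$. The symbols $C$, $O(\cdot)$, $\lesssim$ and $\asymp$ refer to constants that depend only on the scheme and $r$. Constants in the final bounds on $f(x_N)$ may also depend on $k_0$ and $\ell_0$.

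For the upper bounds let $x^*=0$ and $f(x^*)=0$. We drop the index $k$ and mark step $k+1$ by a subscript $+$. Put
\[
\rho^2=t^{-2}\|x\|^2+\|v\|^2+f(x),\qquad\mu=\sqrt\ell+\eps .
\]
Given a corrected velocity $\tilde v$ and a corrected potential $P$, define
\[
H=\tfrac12\|\tilde v\|^2+P,\qquad\E=t^2H+2t\ip{x,\tilde v}+(r-1)\|x\|^2.
\]
For $\tilde v=v$ and $P=f(x)$, this is a standard Lyapunov function of \eqref{eq:ode}, of the type introduced in \cite{su}. Its discrete behaviour is governed by the two defects
\[
\Delta_1=H_+-H+\eps\|\tilde v\|^2,\qquad\Delta_2=f(x)+\ip{x,\tilde v_+-(1-\eps)\tilde v}.
\]

\begin{proposition}[Discrete Lyapunov function]\label{prop:lyap}
Suppose that at every step there is a number $\Gamma\lesssim\mu\rho$ with
\begin{equation}\label{eq:hyp}
\max_i\|g_i\|+\eps\|v\|+\|\tilde v-v\|+\|\tilde v_+-v_+\|\lesssim\Gamma,\qquad|P-f(x)|\lesssim\Gamma\rho .
\end{equation}
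Then
\begin{equation}\label{eq:dE}
\E_+-\E\le(t+1)^2\Delta_1+2t\Delta_2+C(t\Gamma\rho+\rho^2).
\end{equation}
If the right side is at most $C\theta_kt_k^2\rho_k^2$ at every step $k$, with $\theta_k\ge0$, then $f(x_N)\lesssim\|x_0\|^2N^{-2}\exp(C\sum_{k<N}\theta_k)$.
\end{proposition}
The proof is in Appendix~\ref{app:lyap}. The index will control $\Delta_1$, and the signs of the weights will control $\Delta_2$.

\begin{proposition}[Upper bounds]\label{prop:upper}
For $\ell\le\ell_0$ we have $\W_N(\ell)\lesssim e^{C\varkappa N}/(\ell N^2)$, where
\begin{enumerate}
\item[(i)] $\varkappa=\ell$ for every scheme;
\item[(ii)] $\varkappa=\ell^{3/2}$ for an admissible scheme;
\item[(iii)] $\varkappa=0$ if all $b_i\ge0$ and $\delta>0$.
\end{enumerate}
\end{proposition}
Appendix~\ref{app:upper} contains the proof. The idea is to tile the circle $\R/\mathbb Z$ by arcs of lengths $b_i$, each ending no later than its node. Convexity then gives the quadrature error a sign, and the tiling costs exactly $D$ units of damping.

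For the lower bounds we prescribe the gradients, let \eqref{eq:scheme} determine the positions, and then choose function values. We use the interpolation theorem of Taylor, Hendrickx and Glineur \cite{thg}: finitely many triples $(X_\pa,g_\pa,f_\pa)$ are the points, gradients and values of a convex function with $\ell$-Lipschitz gradient if and only if
\begin{equation}\label{eq:interp}
Q_{\pa\pb}:=f_\pa-f_\pb-\ip{g_\pb,X_\pa-X_\pb}\ \ge\ \frac1{2\ell}\|g_\pa-g_\pb\|^2\qquad\text{for all }\pa,\pb .
\end{equation}
Since the stage equations have a unique solution, the scheme reproduces the prescribed run on such a function.

\begin{proposition}[Negative index]\label{prop:index}
If $\delta<0$, there is a constant $K_0$ such that $\W_N(\ell)\gtrsim e^{\ell N/C}/(\ell N^2)$ whenever $\ell\le\ell_0$ and $\ell N\ge K_0$.
\end{proposition}
The hard function sends the iterates through a sequence of bounces, each of which increases their speed. See Appendix~\ref{app:index}.

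\begin{proposition}[Negative folded weight]\label{prop:weight}
If a folded weight is negative, there is a constant $K_0$ such that $\W_N(\ell)\gtrsim1/N$ whenever $\ell\le\ell_0$ and $\ell N\ge K_0$.
\end{proposition}
Here the objective shows a steeper slope to the stages with negative folded weight, so that the net force vanishes and the iterates stall on the slope. Bounces in other coordinates make this consistent with convexity. See Appendix~\ref{app:weight}.

We can now conclude. Parts (a) and (b) of the theorem, and the upper bound in (c), follow from Proposition~\ref{prop:upper}. For short horizons we use the Huber function, as in \cite{dt}. Let $f(x)=\ell x^2/2$ for $|x|\le1/\ell$ and $f(x)=|x|-1/(2\ell)$ otherwise. As long as all gradients equal $1$, we have $|v_k|\le2k$, and the points of the first $N$ steps lie within $O(N^2)$ of $x_0$. If $x_0$ is a large constant times $N^2+1/\ell$, they all exceed $x_0/2\ge1/\ell$. Thus $f(x_N)\ge x_0/4$, and
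\[
\W_N(\ell)\gtrsim(1+\ell N^2)^{-1}.
\]
This gives both lower bounds in (c) when $\ell\le\ell_0$ and $\ell N<K_0$. When $\ell\le\ell_0$ and $\ell N\ge K_0$, they follow from Propositions~\ref{prop:index} and~\ref{prop:weight} and from $e^{y/C}\gtrsim y$. Finally, for $\ell>\ell_0$ the inclusion of function classes gives $\W_N(\ell)\ge(\ell_0/\ell)\W_N(\ell_0)$. \qed

\section{Discussion}
Direct Runge--Kutta discretization can reproduce Nesterov's guarantee, with the optimal dependence on $N$, $L$ and $\|x_0-x^*\|$. It does so when its error has the right sign. The integrator must dissipate energy at first order, and by enough to cover what a convex function can hide between its nodes. Second-order accuracy and symplecticity both remove this dissipation. In Nesterov's method the dissipation is supplied by the extrapolated gradient.

Some questions remain. We have not found the exact exponent for the borderline schemes that are covered only by Theorem~\ref{thm}(b). We have not optimized $\ell_0$ or $C$. Our lower bounds concern the last iterate and uniform steps, and they use functions whose dimension grows with $N$. Variable or random steps, and multistep methods with several stages, are outside Definition~\ref{def:scheme}.

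\begin{thebibliography}{99}\small
\bibitem{alp} C.~D. Alecsa, S.~C. L\'aszl\'o and T.~Pin\c ta. An extension of the second order dynamical system that models Nesterov's convex gradient method. arXiv:1908.02574, 2019.
\bibitem{bjw} M.~Betancourt, M.~I. Jordan and A.~C. Wilson. On symplectic optimization. arXiv:1802.03653, 2018.
\bibitem{dsz} P.~Dobson, J.~M. Sanz-Serna and K.~C. Zygalakis. On the connections between optimization algorithms, Lyapunov functions, and differential equations: theory and insights. arXiv:2305.08658, 2023.
\bibitem{dt} Y.~Drori and M.~Teboulle. Performance of first-order methods for smooth convex minimization: a novel approach. \emph{Math. Program.} 145:451--482, 2014.
\bibitem{fjv} G.~Fran\c ca, M.~I. Jordan and R.~Vidal. On dissipative symplectic integration with applications to gradient-based optimization. arXiv:2004.06840, 2020.
\bibitem{fw} Q.~Fu and A.~Wibisono. Hamiltonian descent algorithms for optimization: accelerated rates via randomized integration time. Preprint, 2025.
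\bibitem{gtd} B.~Goujaud, A.~Taylor and A.~Dieuleveut. Provable non-accelerations of the heavy-ball method. arXiv:2307.11291, 2023.
\bibitem{hlw} E.~Hairer, C.~Lubich and G.~Wanner. \emph{Geometric Numerical Integration}. Springer, second edition, 2006.
\bibitem{lrp} L.~Lessard, B.~Recht and A.~Packard. Analysis and design of optimization algorithms via integral quadratic constraints. \emph{SIAM J. Optim.} 26:57--95, 2016.
\bibitem{mz} J.~Ma and J.~Zhang. A lower bound for the heavy-ball method on smooth convex functions. arXiv:2609.08656, 2026.
\bibitem{mj} M.~Muehlebach and M.~I. Jordan. A dynamical systems perspective on Nesterov acceleration. \emph{ICML}, 2019.
\bibitem{ny} A.~Nemirovski and D.~Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{nesterov} Y.~Nesterov. A method of solving a convex programming problem with convergence rate $O(1/k^2)$. \emph{Soviet Math. Dokl.} 27:372--376, 1983.
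\bibitem{orvieto} A.~Orvieto. Heavy-ball acceleration beyond quadratics via Verlet energies. arXiv:2612.10227, 2026.
\bibitem{pt} D.~Pasechnyuk-Vilensky and M.~Tak\'a\v c. Exact (non-)accelerations of heavy-ball discretizations. arXiv:2611.13584, 2026.
\bibitem{sz} J.~M. Sanz-Serna and K.~C. Zygalakis. The connections between Lyapunov functions for some optimization algorithms and differential equations. arXiv:2009.00673, 2020.
\bibitem{shi} B.~Shi, S.~S. Du, M.~I. Jordan and W.~J. Su. Understanding the acceleration phenomenon via high-resolution differential equations. \emph{Math. Program.} 195:79--148, 2022.
\bibitem{su} W.~Su, S.~Boyd and E.~J. Cand\`es. A differential equation for modeling Nesterov's accelerated gradient method: theory and insights. \emph{J. Mach. Learn. Res.} 17:1--43, 2016.
\bibitem{thg} A.~B. Taylor, J.~M. Hendrickx and F.~Glineur. Smooth strongly convex interpolation and exact worst-case performance of first-order methods. \emph{Math. Program.} 161:307--345, 2017.
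\bibitem{wang} X.~Wang, V.~Srinivasan, Q.~Fu, S.~Mitra, A.~Wilson and A.~Wibisono. Accelerated convex optimization via Hamiltonian dynamics with deterministic integration time. arXiv:2606.17260, 2026.
\bibitem{wwj} A.~Wibisono, A.~C. Wilson and M.~I. Jordan. A variational perspective on accelerated methods in optimization. \emph{Proc. Natl. Acad. Sci.} 113:E7351--E7358, 2016.
\bibitem{zmsj} J.~Zhang, A.~Mokhtari, S.~Sra and A.~Jadbabaie. Direct Runge-Kutta discretization achieves acceleration. arXiv:1805.00521, 2018.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:lyap} (Discrete Lyapunov function)}\label{app:lyap}
By \eqref{eq:scheme} and \eqref{eq:hyp}, $x_+=x+\tilde v+O(\Gamma)$ and $\tilde v_+=\tilde v+O(\Gamma)$. Also $\|x\|\le t\rho$ and $\|\tilde v\|\lesssim\rho$. Hence, up to errors $O(t\Gamma\rho+\rho^2)$,
\begin{align*}
(t+1)^2H_+-t^2H&=(t+1)^2\Delta_1-(r-1)t\|\tilde v\|^2+2tf(x),\\
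2(t+1)\ip{x_+,\tilde v_+}-2t\ip{x,\tilde v}&=2t\Delta_2-2tf(x)+2t\|\tilde v\|^2-2(r-1)\ip{x,\tilde v},\\
(r-1)(\|x_+\|^2-\|x\|^2)&=2(r-1)\ip{x,\tilde v}.
\end{align*}
Adding these and dropping $-(r-3)t\|\tilde v\|^2\le0$ gives \eqref{eq:dE}.

Next we show that $\E$ controls the state. Put
\[
Z_k=\max_{j\le k}t_j^2\rho_j^2,\qquad U_k=\max_{j\le k}\bigl(\tfrac12\|t_jv_j+2x_j\|^2+t_j^2f(x_j)\bigr).
\]
We have $x_0=\frac12(t_0v_0+2x_0)$, and each step is a convex combination
\[
x_{j+1}=\Bigl(1-\frac2{t_j}\Bigr)x_j+\frac2{t_j}\Bigl(\tfrac12(t_jv_j+2x_j)+O(\mu_0t_j\rho_j)\Bigr).
\]
So $\|x_j\|^2\lesssim U_k+\mu_0^2Z_k$ for $j\le k$, and therefore $Z_k\lesssim U_k+\mu_0^2Z_k$. By \eqref{eq:hyp},
\[
\E=\tfrac12\|tv+2x\|^2+(r-3)\|x\|^2+t^2f(x)+O(\mu t^2\rho^2),
\]
so $U_k\le\max_{j\le k}\E_j+C\mu_0Z_k$. Since $\mu_0\le\sqrt{\ell_0}+r/k_0$ is small, we get
\[
Z_k\lesssim\max_{j\le k}\E_j\lesssim Z_0+\sum_{j<k}\theta_jZ_j .
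\]
Gronwall's inequality gives $Z_N\lesssim Z_0\exp(C\sum_{j<N}\theta_j)$. Finally, $N^2f(x_N)\le Z_N$ and $Z_0=\|x_0\|^2+t_0^2f(x_0)\le(1+k_0^2)\|x_0\|^2$. \qed

\section{Proof of Proposition~\ref{prop:upper} (Upper bounds)}\label{app:upper}
Write $g=\nabla f(x)$, $\phi(s)=f(x+sv)$ and $G(s)=\nabla f(x+sv)$. The variable $s$ always stays in a bounded set. We use the standard inequality
\begin{equation}\label{eq:coco}
\|\nabla f(y)-\nabla f(z)\|^2\le2\ell\bigl(f(y)-f(z)-\ip{\nabla f(z),y-z}\bigr).
\end{equation}
From $\ip{\nabla f(y),y}\ge f(y)\ge f(x)+\ip{g,y-x}$ we also have
\begin{equation}\label{eq:radial}
f(x)-\ip{\nabla f(y),x}\le\ip{\nabla f(y)-g,y-x}\qquad\text{for all }y .
\end{equation}
By \eqref{eq:coco}, $\|g\|\le\sqrt{2\ell}\rho$. The stage equations give $\|g_i-g\|\lesssim\ell(\|v\|+\max_j\|g_j\|)$, so $\|g_i\|\lesssim\sqrt\ell\rho$. It follows that
\begin{equation}\label{eq:basic}
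\begin{gathered}
G(s)=g+O(\ell\rho),\qquad g_i=G(c_i)+O(\ell\mu\rho),\\
x_++sv_+=x+(s+1)v-(q+s)g+O((\ell+\eps)\rho).
\end{gathered}
\end{equation}

\paragraph{Proof of (i).}
Take $\tilde v=v$, $P=f(x)$ and $\Gamma=\mu\rho$. By \eqref{eq:basic}, $v_+-(1-\eps)v=-g+O(\mu^2\rho)$ and $f(x_+)-f(x)=\ip{g,v}+O(\mu^2\rho^2)$. Thus $\Delta_1\le C\mu^2\rho^2$. Since $f(x)\le\ip{g,x}$, also $\Delta_2\le Ct\mu^2\rho^2$. As $t\mu\ge1$, Proposition~\ref{prop:lyap} applies with $\theta=\mu^2\le2\ell+2\eps^2$, and $\sum_k\eps_k^2$ is bounded.

\medskip
The other two parts use a continuous version of the classical cycle lemma.

\begin{lemma}\label{lem:tile}
There is $s_0<\min_ic_i$ with the following properties. Write $c_i=\tau_i+n_i$ with $\tau_i\in(s_0,s_0+1]$ and integers $n_i\ge0$, and let $\bar n=\sum_ib_in_i$. Then
\[
\sum_{i:\,\tau_i\le\tau}b_i\le\tau-s_0\quad\text{for }\tau\in(s_0,s_0+1],\qquad\qquad q+s_0+\bar n-\tfrac12=\delta .
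\]
\end{lemma}
\begin{proof}
Since $\psi$ is periodic and decreases between its jumps, $D$ is its right limit at some $s_0<\min_ic_i$. For a cut $s\in(s_0,s_0+1)$ we have $\{c_i-s\}=\tau_i-s+\mathbf 1_{\tau_i<s}$. Hence $D=\sum_ib_i\tau_i-s_0-\frac12=b^\top c-\bar n-s_0-\frac12$, which gives the identity. Moreover $\psi(s)=D-(s-s_0)+\sum_{\tau_i<s}b_i$. Using $\psi(s)\le D$ and letting $s\downarrow\tau$ gives the inequality for $\tau<s_0+1$. For $\tau=s_0+1$ both sides equal one.
\end{proof}

Thus, if we divide $[s_0,s_0+1]$ into consecutive intervals whose lengths are the folded weights, taken in the order of the $\tau_i$, then each interval ends no later than its $\tau_i$. If all $b_i\ge0$, the same is true with one interval of length $b_i$ for each stage.

\paragraph{Proof of (ii).}
Let $\theta=\mu(\ell+\eps)$ and $\Gamma=\mu\rho$, and take
\[
P=\phi(s_0),\qquad\tilde v=v+\sum_ib_i\sum_{n=0}^{n_i-1}G(\tau_i+n)=v+\bar ng+O(\ell\rho).
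\]
By \eqref{eq:basic}, $G_+(s)=G(s+1)+O(\theta\rho)$. So \eqref{eq:hyp} holds, and the sums over $n$ telescope to give
\[
\tilde v_+-(1-\eps)\tilde v=-\sum_ib_iG(\tau_i)+O(\theta\rho).
\]
Together with \eqref{eq:basic}, this yields
\begin{align*}
\tfrac12\|\tilde v_+\|^2-\tfrac12\|\tilde v\|^2+\eps\|\tilde v\|^2&=-\textstyle\sum_ib_i\phi'(\tau_i)+(\tfrac12-\bar n)\|g\|^2+O(\theta\rho^2),\\
P_+-P&=\phi(s_0+1)-\phi(s_0)-(q+s_0)\|g\|^2+O(\theta\rho^2).
\end{align*}
Since $\phi'$ is nondecreasing, the division of $[s_0,s_0+1]$ shows that $\phi(s_0+1)-\phi(s_0)\le\sum_ib_i\phi'(\tau_i)$. Hence $\Delta_1\le-\delta\|g\|^2+C\theta\rho^2\le C\theta\rho^2$.

Average \eqref{eq:radial} over the points $y=x+\tau_iv$ with the folded weights, which are nonnegative. This gives $\Delta_2\le C(\ell+t\theta)\rho^2$. Since $t\theta\ge\mu\ge\max\{\ell,1/t\}$, Proposition~\ref{prop:lyap} applies with this $\theta$. Finally, $\theta\lesssim\ell^{3/2}+\eps^{3/2}$, and $\sum_k\eps_k^{3/2}$ is bounded.

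\paragraph{Proof of (iii).}
We first construct the potential. Let $\eta=\delta/4$. Translate the interval of stage $i$ by $n_i-\eta$ to obtain an interval $I_i\subset(-\infty,c_i-\eta]$ of length $b_i$. Choose an integer $m\ge1$ such that $[-m,m]$ contains all nodes and all $I_i$, and set
\[
W=\sum_i\mathbf 1_{I_i}-\frac\eta{m^2}\bigl(\mathbf 1_{[0,m]}-\mathbf 1_{[-m,0]}\bigr),\qquad B=\phi(m)+\phi(-m)-2\phi(0).
\]
Almost everywhere $\sum_{n\in\mathbb Z}W(s-n)=1$. So the step function $\Omega(s)=\sum_{n\ge0}W(s-n)$ is $0$ for $s<-m$ and $1$ for $s>m-1$, and $\Omega(s)-\Omega(s-1)=W(s)$. Let its jumps be $w_j$, at points $s_j\in[-m,m-1]$, $j\ge1$. Then $\sum_jw_j=1$ and
\begin{equation}\label{eq:w}
\sum_jw_j\bigl(\phi(s_j+1)-\phi(s_j)\bigr)=\int W\phi'=\sum_i\int_{I_i}\phi'-\frac\eta{m^2}B .
\end{equation}
This identity holds for any $C^1$ function in place of $\phi$. Applied to $s^2/2$, it gives $\sum_jw_js_j=s_0+\bar n-2\eta$. We take
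\[
\tilde v=v,\qquad P=\sum_jw_j\phi(s_j),\qquad\Gamma=\|g\|+\sqrt B+\eps\|v\| .
\]

Next we measure all errors by $\Gamma$. We have $B\le\ell m^2\|v\|^2$, so $\Gamma\lesssim\mu\rho$. For $|s|\le m$, convexity gives $0\le\phi(s)-\phi(0)-s\phi'(0)\le B$. Hence $|P-f(x)|\lesssim\Gamma\rho$, and $\|G(s)-g\|^2\le2\ell B$ by \eqref{eq:coco}. The stage equations give
\[
\|X_i-x-c_iv\|\lesssim\max_j\|g_j\|+\eps\|v\|,\qquad\|g_i-g\|\le\sqrt{2\ell B}+\ell\|X_i-x-c_iv\|.
\]
As $\ell$ is small, $\|g_i\|\lesssim\Gamma$ and $X_i=x+c_iv+O(\Gamma)$. In particular \eqref{eq:hyp} holds. Moreover, $\nabla f=g+O(\sqrt\ell\,\Gamma)$ at every point within $O(\Gamma)$ of the segment $x+[-m,m]v$.

Put $\Theta=\mu\Gamma+\eps\|v\|\lesssim\Gamma$. Then $x_++sv_+=x+(s+1)v-(q+s)g+O(\Theta)$ and $v_+=(1-\eps)v-\sum_ib_ig_i+O(\eps\Gamma)$. Therefore
\begin{align*}
f(x_++s_jv_+)&=\phi(s_j+1)-(q+s_j)\|g\|^2+O(\Gamma\Theta),\\
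\tfrac12\|v_+\|^2-\tfrac12\|v\|^2+\eps\|v\|^2&=-\textstyle\sum_ib_i\ip{g_i,v}+\tfrac12\|g\|^2+O(\Gamma\Theta).
\end{align*}
For $s\in I_i$, monotonicity of the gradient gives $\ip{g_i-G(s),(c_i-s)v+O(\Gamma)}\ge0$. Since $c_i-s\ge\eta$, we get $\ip{g_i,v}\ge\phi'(s)-C\sqrt\ell\,\Gamma^2$. Integrate this over $I_i$, sum over $i$, and use \eqref{eq:w} and Lemma~\ref{lem:tile}. The result is
\[
\Delta_1\le-(\delta-2\eta)\|g\|^2-\frac\eta{m^2}B+C\Gamma\Theta\le-\frac{\Gamma^2}C+C\eps^2\rho^2,
\]
where the last step uses that $\mu$ is small. Averaging \eqref{eq:radial} over $y=X_i$ with the weights $b_i\ge0$, and using $\eps\|x\|\le r\rho$, gives $\Delta_2\le C\Gamma\rho$. So the right side of \eqref{eq:dE} is at most $-t^2\Gamma^2/C+Ct\Gamma\rho+C\rho^2\le C'\rho^2$. Proposition~\ref{prop:lyap} applies with the summable sequence $\theta_k=t_k^{-2}$. \qed

\section{Proof of Proposition~\ref{prop:index} (Negative index)}\label{app:index}
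The two lemmas of this appendix hold for every scheme and are used again in Appendix~\ref{app:weight}. The letter $K$ denotes a large constant that is chosen last. Until it is chosen, implied constants do not depend on it.

Fix a cut $s>\max_ic_i$; implied constants may depend on $s$. A \emph{stage} is a pair $\pa=(k,i)$, and its \emph{sampling time} is $\ts(\pa)=k+c_i$. It belongs to \emph{block} $n=\lfloor\ts(\pa)-s\rfloor=k+m_i$, where $m_i=\lfloor c_i-s\rfloor<0$. Put $\xi_i=\{c_i-s\}-\frac12$ and $\xi=\max_i|\xi_i|<\frac12$. The \emph{anchor} of block $n$ is $Y_n=x_n+(s+\frac12)v_n$. By \eqref{eq:scheme}, a stage $(k,i)$ in block $n$ satisfies
\begin{equation}\label{eq:anchor}
X_{k,i}=Y_n+\xi_iv_n+O\Bigl(\eps_n\|v_n\|+\max_{n\le k'\le k,\ j}\|g_{k',j}\|\Bigr).
\end{equation}

In the first lemma, steps and blocks are counted from an arbitrary step of a run, and anchors are written $y_n$.

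\begin{lemma}[A scalar bounce]\label{lem:scalar}
Let $M$ be a large multiple of $4$, and suppose that $\eps_k\le\kappa/M^2$ for $k\ge0$, where $\kappa\le1$. Consider a one-dimensional run with $y_0=0$ and $v_0=1$. Give all stages of block $n$ the gradient $G_n$, where $G_n=\lambda y_n$ for $0<n<M$ and $G_n=0$ otherwise. For each $j\in\{0,1,2\}$ there is $\lambda=\lambda_j=(j\pi/M)^2(1+O(1/M))$ such that $\lambda y_M=0$, $G_n=O(1/M)$, and
\begin{gather*}
v_n=\cos\bigl(j\pi\min\{n/M,1\}\bigr)+O(1/M),\qquad y_{n+1}-y_n=v_n+O(1/M)\qquad(0\le n\le2M),\\
v_{2M}^2=1+j^2\pi^2\,\frac{\psi(s)-\beta}M+O\Bigl(\frac\kappa M+\frac1{M^2}\Bigr).
\end{gather*}
\end{lemma}
\begin{proof}
The case $j=0$ is immediate. Let $\lambda=\omega^2/M^2$ with $\omega\in[2,7]$. The recursion is explicit because $m_i<0$. The running maximum of $|y_k|/M+|v_k|$ grows by a factor $1+O(1/M)$ per step, so it is bounded for $k\le2M$. Thus $G_n=O(1/M)$, and $G_{n+1}-G_n=O(M^{-2})$ for $n\le M-2$. For $0\le k<M$ this gives
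\[
v_{k+1}=v_k-\lambda y_k+O(M^{-2}),\qquad y_{k+1}=y_k+v_k+O(1/M).
\]
In the variables $(y/M,v)$ this is Euler's method with step $1/M$ and local error $O(M^{-2})$. Hence, for $k\le M$,
\[
y_k/M=\omega^{-1}\sin(\omega k/M)+O(1/M),\qquad v_k=\cos(\omega k/M)+O(1/M).
\]
Since $y_M$ is continuous in $\omega$, it vanishes at some $\omega=j\pi+O(1/M)$. For this $\omega$, the bound $G_{n+1}-G_n=O(M^{-2})$ holds for all $n$. All claims but the last now follow.

Let $F_k=\sum_ib_iG_{k+m_i}=G_k+O(M^{-2})$ and $\Sigma=\sum_nG_n^2=j^2\pi^2/(2M)+O(M^{-2})$. From $v_{k+1}=v_k-F_k+O(\kappa/M^2)$ we get
\[
\tfrac12(v_{2M}^2-1)=-\sum_kv_kF_k+\tfrac12\Sigma+O(\kappa/M+M^{-2}).
\]
We have $v_{n-m_i}=v_n+m_iG_n+O(M^{-2})$ and $\sum_ib_im_i=b^\top c-s-\frac12-\psi(s)$. Therefore
\[
\sum_kv_kF_k=\sum_nG_nv_n+\bigl(b^\top c-s-\tfrac12-\psi(s)\bigr)\Sigma+O(M^{-2}).
\]
Next, $y_{k+1}-y_k=v_k-(q+s+\frac12)G_k+O(M^{-2})$, so $\frac12(y_{n+1}-y_{n-1})=v_n-(q+s)G_n+O(M^{-2})$. The sum $\sum_{0<n<M}y_n(y_{n+1}-y_{n-1})$ telescopes to zero because $y_0=y_M=0$. Hence $\sum_nG_nv_n=(q+s)\Sigma+O(M^{-2})$. Altogether, $\frac12(v_{2M}^2-1)=(\psi(s)-\beta)\Sigma+O(\kappa/M+M^{-2})$.
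\end{proof}

\paragraph{Engines.}
An \emph{engine} is a finite run that starts at rest and consists of a push followed by bounces. Its parameters are the cut $s$, a slope $\zeta>0$, a release step $\kr\ge0$, a push length $J$, and a multiple $M$ of $4$. We put $\ke=\kr+J$ and require
\begin{equation}\label{eq:engine}
J\ge K/\ell,\qquad J^2\ge K\kr,\qquad M^2\gtrsim K/\ell,\qquad\eps_{\ke}\le\kappa/M^2\quad\text{with }\kappa\le1 .
\end{equation}

\emph{The push.} Stages in blocks $n<\ke$ receive the gradient $g_\pa=-\zeta e_1$, where $e_1$ is a unit vector. We write $z_\pa=\ip{X_\pa,e_1}$, and we treat vectors along $e_1$ as scalars. At steps $k<\kr$ we allow extra gradients of size $O(\zeta)$ along $e_1$, provided that
\begin{equation}\label{eq:pre}
-C\zeta\le v_k\le C\zeta J\qquad\text{for }k\le\kr .
\end{equation}
These extra gradients affect the positions but are not counted in $g_\pa$. They are used only in Appendix~\ref{app:weight}.

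\emph{The bounces.} Between $M$ and $3M$ steps after $\ke$ there begins a sequence of consecutive \emph{windows} of $2M$ steps. Within a window, number the steps $-M/2\le k<3M/2$, number the blocks accordingly, and put the origin at $Y_0$. Call $u=\|v_0\|$ the speed of the window. Let $E$ be the span of $v_0$ and two new directions, orthogonal to everything used before. Choose an orthonormal basis of $E$ in which $v_0=u(4,3,1)/\sqrt{26}$. Let $\Lambda=\operatorname{diag}(\lambda_0,\lambda_1,\lambda_2)$ on $E$, with the $\lambda_j$ of Lemma~\ref{lem:scalar}, and let $\Lambda=0$ on $E^\perp$. Stages in blocks $0<n<M$ receive the gradient $\Lambda Y_n$. The blocks with $M/4\le n\le3M/4$ form the \emph{core} of the window.

All other stages receive the gradient zero.

\begin{lemma}[Engines]\label{lem:engine}
If $K$ is large, there are values $f_\pa$ with the following properties.
\begin{enumerate}
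\item[(i)] $Q_{\pa\pb}\ge\frac2\ell\|g_\pa-g_\pb\|^2$ for all stages $\pa,\pb$. In block $\ke$ and after the last window, $f_\pa=0$ and $g_\pa=0$. In particular, all $f_\pa\ge0$.
\item[(ii)] Velocities during the push are $O(\zeta J)$, and the first window has speed $\asymp\zeta J$. In a window of speed $u$, velocities are $O(u)$ and gradients are $O(u/M)$. From one window to the next, $u^2$ is multiplied by $1+\pi^2(\psi(s)-\beta)/(2M)+O(\kappa/M+M^{-2})$.
\item[(iii)] If one of $\pa,\pb$ is in the core of a window of speed $u$, and their block numbers differ by $m$, then $Q_{\pa\pb}\gtrsim u^2\min\{1,m/M\}^2$.
\item[(iv)] Stages of step $\kr$ have $f_\pa\gtrsim\zeta^2J^2$. If $\pb$ is in a block $n<\ke$ and $\pa$ is not, then $z_\pb<z_\pa$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the push.} For $\kr\le k<\ke$ we have $v_{k+1}=\alpha(\eps_k)v_k+\zeta\sum_jb_j(\eps_k)$, so bounds of the form \eqref{eq:pre} persist up to step $\ke$. If $\kr+J/2\le k\le\ke$, the product of the $\alpha(\eps_j)$ over the preceding $\lfloor J/4\rfloor$ steps is $\gtrsim1$, so $v_k\asymp\zeta J$. Put $u_0=v_{\ke}$ and $z^\circ=Y_{\ke}-u_0/2$.

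No step moves backwards by more than $C\zeta$, and $\kr\le J^2/K$. Hence $x_{\ke}-x_k\gtrsim u_0\min\{\ke-k,J\}$ for all $k<\ke$. Stage points are within $O(u_0)$ of their iterates. For blocks $n$ at bounded distance from $\ke$, \eqref{eq:anchor} gives the finer estimate $z_\pa-z^\circ=(n-\ke+\xi_i+\frac12)u_0+O(\zeta)$. After that, the run moves forward at speed $\asymp u_0$ until the first window. So for all stages before the first window,
\begin{equation}\label{eq:sides}
z^\circ-z_\pa\gtrsim u_0\quad\text{in blocks }n<\ke,\qquad z_\pa-z^\circ\gtrsim u_0\quad\text{in blocks }n\ge\ke .
\end{equation}
At step $\kr$ we have $z^\circ-z_\pa\gtrsim u_0J$.

\emph{Step 2: the position of the windows.} Within a window, the three coordinates in $E$ are multiples of the runs of Lemma~\ref{lem:scalar}. This proves (ii), because $(3^2\cdot1+1^2\cdot4)/26=1/2$. The velocities have the form $u(4,3\cos\pi\theta,\cos2\pi\theta)/\sqrt{26}+O(u/M)$ with $\theta\in[0,1]$, so any two of them have inner product at least $u^2/5$.

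Number the windows $1,2,\dots$. Let $E_j$ be the space of window $j$, and let $e_j$ and $e_{j+1}$ be the unit directions in which the run enters and leaves it. Then $e_{j+1}$ is a positive multiple of $e_j$ plus a combination of the new directions of window $j$. By induction, any two of the $e_j$ have positive inner product. Likewise, the projection of $e_j$ onto $E_i$ is a positive multiple of $e_{i+1}$ if $j>i$, and of $e_i$ if $j\le i$.

Let $A_j$ and $Z_j$ be the iterates at steps $-M/4$ and $5M/4$ of window $j$, and let $Z_0$ be the iterate $M/4$ steps before the first window. Let $X$ be an iterate or a stage point of window $i$. By the bound on inner products of velocities,
\[
A_{i+1}-X\in E_i,\quad\ip{A_{i+1}-X,e_{i+1}}>0,\qquad\qquad X-Z_{i-1}\in E_i,\quad\ip{X-Z_{i-1},e_i}>0 .
\]
Points before the first window lie on $A_1-\R_+e_1$. Points after the last window, say window $i$, lie on $Z_i+\R_+e_{i+1}$. Now sum over consecutive windows, and use that new directions are orthogonal to all earlier ones. With $\Pi_j$ the projection onto $E_j$, we obtain
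\begin{equation}\label{eq:rays}
\Pi_j(X-A_j)\in-\R_+e_j\ \text{ for $X$ before window $j$},\qquad\Pi_j(X-Z_j)\in\R_+e_{j+1}\ \text{ for $X$ after it}.
\end{equation}
In the same way $\ip{X-Z_0,e_1}\ge0$ from the first window on. Hence \eqref{eq:sides} holds for all stages.

\emph{Step 3: the data of one window.} Fix a window, use its numbering and origin, and write $\ip{x,y}_\Lambda=\ip{x,\Lambda y}$. For every stage $\pa$ of the whole run, let $Y_\pa=Y_n$ if $\pa$ is in a block $0<n<M$ of this window, and let $Y_\pa=0$ otherwise. The window contributes the gradient $\Lambda Y_\pa$ and the value $\ip{Y_\pa,X_\pa}_\Lambda-\frac12\|Y_\pa\|_\Lambda^2$. Its contribution to $Q_{\pa\pb}$ is
\begin{equation}\label{eq:vor}
\tfrac12\|Y_\pb-Y_\pa\|_\Lambda^2-\ip{X_\pa-Y_\pa,Y_\pb-Y_\pa}_\Lambda .
\end{equation}
We claim that the inner product in \eqref{eq:vor} is at most $(\xi+O(1/M))\|Y_\pb-Y_\pa\|_\Lambda^2$.

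Consider the planar points $\hat Y_n=\sqrt{26}\,\Lambda^{1/2}Y_n/u$ and the curve $\gamma(\theta)=(3\sin\pi\theta,\sin2\pi\theta)$, $0\le\theta\le1$. By Lemma~\ref{lem:scalar},
\[
\hat Y_0=\hat Y_M=0,\qquad\hat Y_{n+1}-\hat Y_n=\gamma'(n/M)/M+O(M^{-2}).
\]
The curve is simple and closed, and $\gamma'$ never vanishes. Its only corner is at the origin, where its two branches leave in the directions $(3,2)$ and $(3,-2)$. So every chord is comparable to the shorter arc that it subtends. Let $0\le m,n\le M$ have cyclic distance $d\ge1$ modulo $M$. Summing along the shorter arc gives $\hat Y_m-\hat Y_n=\gamma(m/M)-\gamma(n/M)+O(d/M^2)$. Therefore
\begin{equation}\label{eq:chord}
\|Y_m-Y_n\|_\Lambda\asymp ud/M,\qquad\|v_n\|_\Lambda\asymp u/M .
\end{equation}
More precisely,
\begin{equation}\label{eq:sep}
\|Y_m-Y_n\|_\Lambda\ge(1-O(1/M))\|v_n\|_\Lambda .
\end{equation}
For $d$ above a constant this follows from \eqref{eq:chord}. For bounded $d$, if the arc does not cross the corner, the ratio of the two norms is $d+O(1/M)$. If it crosses the corner, with $i,j\ge1$ steps on the two sides, use $\|i(3,2)-j(3,-2)\|^2\ge16>13=\|(3,\pm2)\|^2$.

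If $\pa$ is in a block $0<n<M$, then \eqref{eq:anchor} gives $\|X_\pa-Y_n\|_\Lambda\le(\xi+O(1/M))\|v_n\|_\Lambda$, and the claim follows from \eqref{eq:sep}. Otherwise $Y_\pa=0$, and we may assume that $Y_\pb=Y_m$ with $0<m<M$. We have $\ip{\gamma(\theta),(3,\pm2)}\ge5\sin\pi\theta$, while $\hat Y_m=\gamma(m/M)+O(M^{-1}\sin(\pi m/M))$. Hence
\[
\ip{v_0,Y_m}_\Lambda\ge0\ge\ip{v_{3M/2},Y_m}_\Lambda .
\]
By \eqref{eq:anchor} inside the window and \eqref{eq:rays} outside it, the projection of $X_\pa$ onto $E$ has one of two forms. In blocks $n\le0$ it is $\theta v_0+O(u/M)$ with $\theta\le\xi$. In blocks $n\ge M$ it is $Y_M+\theta v_{3M/2}+O(u/M)$ with $\theta\ge-\xi$. By the two signs above, $\ip{X_\pa,Y_m}_\Lambda$ is largest at $\theta=\xi$ and $\theta=-\xi$ respectively. Since $\Lambda Y_M=0$, the claim follows from \eqref{eq:sep} with $n=0$ and $n=M$.

As $\xi<\frac12$, the quantity \eqref{eq:vor} is $\gtrsim\|Y_\pb-Y_\pa\|_\Lambda^2\gtrsim M^2\|\Lambda Y_\pb-\Lambda Y_\pa\|^2$.

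\emph{Step 4: summation.} Let the push contribute the value $\zeta(z^\circ-z_\pa)$ in blocks $n<\ke$, and zero elsewhere. Its contribution to $Q_{\pa\pb}$ is zero if $\pa$ and $\pb$ are on the same side in \eqref{eq:sides}. Otherwise it is $\zeta|z_\pa-z^\circ|\gtrsim J\zeta^2$. Define $f_\pa$ as the sum of the values contributed by the push and by all windows. At most two of these pieces contribute to $g_\pa-g_\pb$, so $Q_{\pa\pb}\gtrsim\min\{J,M^2\}\|g_\pa-g_\pb\|^2$. With \eqref{eq:engine}, this proves (i). Part (iii) follows from Step 3 and \eqref{eq:chord}, and part (iv) from Steps 1 and 2.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:index}.}
Since $\delta<0$, there is a cut $s>\max_ic_i$ with $\psi(s)>\beta$. Let $N\ge K^2/\ell$. Take an engine with $\zeta=1$, $\kr=0$ and $J=\lfloor N/2\rfloor$, and let $M$ be the least multiple of $4$ with $M^2\ge K/\ell$. Then \eqref{eq:engine} holds with $\kappa=O(1/K)$. Place the windows so that step $N$ is step $M/2$ of the last one.

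By Lemma~\ref{lem:engine}(i) and \eqref{eq:interp}, this run is generated by a convex function $f$ with $\ell$-Lipschitz gradient. Any stage point $x^*$ in block $\ke$ is a minimizer, with $f(x^*)=0$ and $\|x_0-x^*\|\lesssim N^2$. There are $\gtrsim N/M$ windows. For large $K$, each multiplies the squared speed by at least $1+1/(CM)$. So the last window has $u^2\gtrsim N^2\exp(N/(CM^2))$.

A stage $\pb$ of step $N$ lies in the core of that window. Part (iii) of the lemma, applied to $\pb$ and $x^*$, gives $f_\pb\gtrsim u^2$. By convexity and part (ii),
\[
f(x_N)\ge f_\pb+\ip{g_\pb,x_N-X_\pb}\ge f_\pb-Cu^2/M\gtrsim u^2 .
\]
Now fix $K$, so that $M^2\asymp1/\ell$, and divide by $\ell\|x_0-x^*\|^2$. \qed

\section{Proof of Proposition~\ref{prop:weight} (Negative folded weight)}\label{app:weight}
Let the nodes congruent to $\tau$ have total weight $-\bar b<0$. Choose cuts $s^-<s^+$ above $\max_ic_i$ such that exactly one number between them is congruent to a node, and this number is congruent to $\tau$. Suppose that $\ts(\pb)\equiv\tau$ and $\ts(\pa)\ne\ts(\pb)$. Then, for at least one of the two cuts, the block numbers of $\pa$ and $\pb$ are different, and so they differ by $\gtrsim1+|\ts(\pa)-\ts(\pb)|$.

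\paragraph{The run.}
Let $K\ge k_0$ and $N\ge16K^2/\ell$. The \emph{scales} are those integers $T=\lceil2^{-j}N\rceil$, $j\ge0$, that are at least $K/\ell$. The smallest scale $T_*$ satisfies $t_0\le K/\ell\le T_*\le2K/\ell$. The intervals $[3T,6T]$ cover $[3T_*,N]$.

For each scale $T$ we use eight engines, and all engines move in mutually orthogonal spaces. Let $M$ be the largest multiple of $4$ with $M^2\le T/r$, and set
\[
(\zeta,\kr,J)=\begin{cases}\bigl(\sqrt K\,T^{-3/4},\ 0,\ T\bigr)&\text{if }T<KT_*\quad(\text{\emph{early} engines}),\\[2pt]
\bigl(T^{-3/4},\ T,\ \lceil\sqrt{TT_*}\,\rceil\bigr)&\text{if }T\ge KT_*\quad(\text{\emph{late} engines}).\end{cases}
\]
Then $T\le\ke\le2T$, and \eqref{eq:engine} holds with $\kappa=1$. The eight engines correspond to the two cuts and to the four delays $M,\frac32M,2M,\frac52M$ before the first window. The windows continue until step $7T$ is passed, so they end before step $8T$. Thus, for each cut, every stage with sampling time in $[3T,6T]$ lies in a core of one of these engines. An engine has $O(M)$ windows, so by Lemma~\ref{lem:engine}(ii) they all have speed $u\asymp\zeta J$. We stop the whole run at step $8N$.

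In a late engine of scale $T$, \emph{mark} the stages whose sampling time is congruent to $\tau$ and lies in $[3T_*,\,T-1-\max_i|c_i|]$. They all belong to steps $k<T$. Give them the extra gradient $-(\zeta/\bar b)e_1$, where $e_1$ is the push direction of that engine.

Before the first marked stage, $0\le v_k\lesssim\zeta T_*$. From then until step $T$, apart from $O(1)$ steps at each end, the gradients of a step have weighted sum $-\zeta+\bar b\,\zeta/\bar b=0$. For these steps $v_{k+1}=\alpha(\eps_k)v_k+O(\eps_k\zeta)$. Since $\alpha(\eps_k)\le1-\eps_k/2$, $r\ge3$ and $t_0\le T_*$, we get
\begin{equation}\label{eq:hold}
-C\zeta\le v_k\le C\zeta\bigl(1+T_*\min\{1,T_*/k\}^{3/2}\bigr)\qquad(k\le T).
\end{equation}
In particular \eqref{eq:pre} holds, so Lemma~\ref{lem:engine} applies to every engine.

Let $(X_\pa,g_\pa,f_\pa)$ be the sum of the data of all engines. Add one more point, labelled $*$, whose component in each engine is a stage point of that engine's block $\ke$. Give it $g_*=0$ and $f_*=0$. By orthogonality, $Q_{\pa\pb}$ is the sum of the contributions of the engines. So for all pairs, including those that contain $*$,
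\begin{equation}\label{eq:half}
Q_{\pa\pb}\ge\tfrac2\ell\|g_\pa-g_\pb\|^2 .
\end{equation}

\paragraph{Including the extra gradients.}
Let $d_\pa$ be the sum of the extra gradients at $\pa$ over all engines, with $d_*=0$. It depends only on $\ts(\pa)$. For each sampling time choose one representative stage, and let $\hat\pa$ be the representative of $\ts(\pa)$; let $*$ represent itself. We will interpolate the triples
\[
\bigl(X_\pa,\ g_\pa+d_\pa,\ f_\pa+\ip{d_\pa,X_\pa-X_{\hat\pa}}\bigr).
\]
For these, the left side of \eqref{eq:interp} is
\[
Q'_{\pa\pb}=Q_{\pa\pb}+\ip{d_\pa,X_\pa-X_{\hat\pa}}-\ip{d_\pb,X_\pa-X_{\hat\pb}} .
\]
If $\ts(\pa)=\ts(\pb)$, or if neither point is marked in any engine, then $Q'_{\pa\pb}=Q_{\pa\pb}$ and $d_\pa=d_\pb$. So \eqref{eq:interp} holds for these pairs. For any pair put $m=1+|\ts(\pa)-\ts(\pb)|$, with $m=\infty$ if one of the points is $*$. Let $\nu(\ts)=1/\ell+T_*^2/\ts$.

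Suppose that $\pb$ is marked in an engine of scale $T$, and let $\ts=\ts(\pb)$. In that engine, every point $\pa$ satisfies
\begin{equation}\label{eq:back}
z_\pb-z_\pa\le C\zeta\,\nu(\ts)\min\{m,T\}.
\end{equation}
To see this, note that the left side is negative if $\pa=*$ or if $\pa$ is in a block $n\ge\ke$, by Lemma~\ref{lem:engine}(iv). Otherwise $m\lesssim T$, and there are three cases.
\begin{itemize}
\item If $\ts(\pa)\ge\ts$, each step loses at most $C\zeta$, and both stage points are within $C\zeta(\nu(\ts)+m)$ of their iterates.
\item If $\ts/2\le\ts(\pa)<\ts$, all intervening velocities are $O(\zeta\nu(\ts))$ by \eqref{eq:hold}.
\item If $\ts(\pa)<\ts/2$, summing \eqref{eq:hold} gives $|z_\pb-z_\pa|\lesssim\zeta(\ts+T_*^2)\lesssim\zeta\nu(\ts)m$.
\end{itemize}

Only engines of scale $T\ge\ts$ mark $\pb$, and the scales grow geometrically. Summing over these engines gives
\[
\sum\zeta^2\min\{m,T\}\lesssim\ts^{-3/2}\min\{m,\ts\},\qquad\|d_\pb\|^2/\ell\lesssim\nu(\ts)\ts^{-3/2}.
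\]
Apply \eqref{eq:back} to $z_\pa-z_{\hat\pa}$ and to $z_{\hat\pb}-z_\pa$, and use \eqref{eq:half}. We obtain
\begin{equation}\label{eq:cost}
Q'_{\pa\pb}-\frac1{2\ell}\|g_\pa+d_\pa-g_\pb-d_\pb\|^2\ \ge\ \frac12Q_{\pa\pb}-C\sum_{\ts}\nu(\ts)\,\ts^{-3/2}\min\{m,\ts\},
\end{equation}
where $\ts$ runs over the sampling times of those of $\pa,\pb$ that are marked.

It remains to bound $Q_{\pa\pb}$ from below when $m>1$. For such a time $\ts$, choose a scale $T$ with $\ts\in[3T,6T]$. Its engines have
\[
u^2\asymp\zeta^2J^2\gtrsim K\nu(\ts)\,\ts^{-1/2}.
\]
Indeed, for early engines $\zeta^2J^2=K\sqrt T$ and $\nu(\ts)\le2T_*\le2T$. For late engines $\zeta^2J^2\asymp T_*/\sqrt T$ and $\nu(\ts)\le2T_*/K$. In one of the eight engines, the marked point lies in a core and the other point is $\gtrsim\min\{m,M\}$ blocks away. As $M^2\le\ts$, Lemma~\ref{lem:engine}(iii) gives
\[
Q_{\pa\pb}\gtrsim u^2\min\{1,m^2/\ts\}\gtrsim K\nu(\ts)\,\ts^{-3/2}\min\{m,\ts\}.
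\]
For large $K$ the right side of \eqref{eq:cost} is therefore nonnegative. By \eqref{eq:interp}, the run is generated by a convex function $f$ with $\ell$-Lipschitz gradient, with minimizer $x^*=X_*$ and $f(x^*)=0$.

\paragraph{The error.}
In a late engine the distance from the starting point to $x^*$ is $\lesssim\zeta(TT_*+J^2)\lesssim T^{1/4}T_*$. In an early engine it is $\lesssim\zeta T^2\le K^{3/2}T^{1/4}T_*$. Summing the squares over the scales gives
\[
\|x_0-x^*\|^2\lesssim K^3T_*^2\sqrt N .
\]
Let $\pb$ be a stage of step $N$. It is not marked, so $f(x_N)\ge f_\pb+\ip{g_\pb,x_N-X_\pb}$. The engines of scale $N$ are released at step $N$, and every engine contributes a nonnegative value. So Lemma~\ref{lem:engine}(iv) gives $f_\pb\gtrsim T_*/\sqrt N$.

Only the $O(1)$ engines of scale $T\ge N/8$ contribute to $g_\pb$. They are late, so they have $u^2\asymp T_*/\sqrt N$. By Lemma~\ref{lem:engine}(ii), each contributes $O(u^2/\min\{J,M\})$ to the inner product, which is negligible compared with $f_\pb$ for large $K$. Hence $f(x_N)\gtrsim T_*/\sqrt N$, and
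\[
\W_N(\ell)\gtrsim\frac1{K^3\,\ell T_*\,N}\ge\frac1{2K^4N}.
\]
Fixing $K$ completes the proof. \qed

\end{document}
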